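\documentclass[preprint,3p,number,sort&compress]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,paralist}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\lxt}{l-xt${}^{\text R}$}
\newcommand{\LXT}{\text{l-XT}^{\text R}}
\newcommand{\dTT}{\text{dTT}}
\newcommand{\MSOT}{\text{MSOT}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\summ}{\mathsf{sum}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\suc}{\mathrm{succ}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\desc}{desc}
\DeclareMathOperator{\wdt}{wd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
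\title{Regularity-Preserving Compositions of Macro Tree Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compositions of linear extended top-down tree transducers map regular tree languages to regular tree languages. The more expressive attributed, MSO, and macro tree transducers in general do not, and we determine exactly when they do. A partial function computed by a composition of macro tree transducers preserves regularity if and only if it is a composition of linear extended top-down tree transducers with regular look-ahead and two fixed operations: the reversal of lists and the evaluation of unary sums. Neither operation can be omitted. Preservation of regularity is decidable for all these functions, and the decomposition is effective. This extends \'Esik's decidability result for deterministic top-down tree transducers to the entire deterministic macro tree transducer hierarchy.
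\end{abstract}
\end{frontmatter}

\section{Introduction}

A top-down tree transducer~\cite{rou70,tha70} rewrites a tree from the root to the leaves, one symbol at a time. An extended transducer may instead match a whole fragment of the input in one step, and it is linear if it never copies a subtree. Linear extended top-down tree transducers go back to work of Arnold and Dauchet (see~\cite{arndau82}) and became a standard model in syntax-based machine translation~\cite{knigra05}. We write \lxt{} for such a transducer with regular look-ahead, and $\LXT$ for the class of transformations they compute.

Two properties are wanted from a model of this kind. It should be \emph{closed under composition}, so that systems can be built in stages. It should also \emph{preserve regularity}, so that the outputs for a regular set of inputs can again be represented by a tree automaton. The class~$\LXT$ has the second property but not the first~\cite{arndau82}. F\"ul\"op and Maletti~\cite{fulmal13}, later with Engelfriet~\cite{engfulmal17}, therefore studied its composition closure, which has both, and determined for its main subclasses how many factors are needed.

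One can also start from a large class that is closed under composition, such as the linear multi bottom-up tree transformations~\cite{mal08,englilmal09}, the transformations definable in monadic second-order logic (MSO)~\cite{coueng12}, or the compositions of macro tree transducers~\cite{engvog85}, and keep only those members that preserve regularity. Maletti~\cite{mal14} observed that the resulting class is poorly understood already for multi bottom-up tree transducers. He proved that it contains topicalization, which no composition of \lxt{} computes. Two questions remain. What must be added to~$\LXT$ to obtain \emph{all} regularity-preserving transformations? And can we recognize these transformations?

We answer both questions for partial functions. Let $\mathcal H$ be the composition closure of the deterministic macro tree transducers. It contains every partial function computed by any of the models above. Let $\rev$ reverse all lists in a tree, and let $\summ$ replace each maximal expression built from $+$~and~$1$ by its value in unary. Our main result (Theorem~\ref{thm:main}) is the following.

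\begin{quote}\itshape
A function in~$\mathcal H$ preserves regularity if and only if it is a composition of transformations in~$\LXT$, $\rev$, and~$\summ$. It is decidable whether this is the case.
\end{quote}

Thus two operations account for the whole difference between the closure studied in~\cite{fulmal13} and the largest regularity-preserving class of functions in~$\mathcal H$. We also show that a failure to preserve regularity is always visible on a tree language with at most two loops.

The closest earlier work on the decision problem is due to \'Esik~\cite{esi83}. He proved it decidable for deterministic top-down tree transducers and undecidable for nondeterministic ones, so the restriction to functions cannot simply be dropped. As far as we know, no decision procedure was available even for deterministic two-way string transducers. Table~\ref{tab:results} compares the results. The problem differs from asking whether the image of one \emph{given} language is regular. That question is decidable for tree homomorphisms~\cite{godgim13}, but undecidable already for deterministic top-down tree transducers~\cite{ful94}.

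\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Transducers & Preservation of regularity & Reference \\ \hline
bottom-up & decidable & see \cite{esi83} \\
deterministic top-down & decidable & \cite{esi83} \\
nondeterministic top-down & undecidable & \cite{esi83} \\ \hline
deterministic two-way, MSO, attributed, macro & decidable & Theorem~\ref{thm:main} \\
functional linear multi bottom-up & decidable & Theorem~\ref{thm:main} \\
functional compositions of macro tree transducers & decidable & Theorem~\ref{thm:main} \\ \hline
\end{tabular}
\caption{Deciding whether a transducer preserves regularity.}
\label{tab:results}
\end{table}

We rely on the results of Engelfriet, Inaba, and Maneth~\cite{enginaman21} on linear size increase, which build on~\cite{engman03}. Several of our techniques also have precedents. Deriving periodicity of the output from loops is central to the study of one-way definability~\cite{fgrs13,bgmp18}, and pumping patterns that witness superlinear growth appear in~\cite{engman03,gallhongu26}. Our notion of width is close to the rank used in~\cite{bojohl24}, and Lemma~\ref{lm:pieces} uses the agreement forests of phylogenetics~\cite{allste01}. Decompositions of \emph{all} MSO-definable functions into basic ones are given in~\cite{bojdavkri18} for strings, where reversal is one of them, and in~\cite{bojdou20} for trees. These decompositions involve copying, which does not preserve regularity.

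Sections \ref{sec:not}~and~\ref{sec:models} fix the notation and the models. Section~\ref{sec:width} decomposes MSO transducers of bounded width into \lxt{} and reversals. Section~\ref{sec:tame} relaxes bounded width to a decidable condition that still yields a decomposition, and Section~\ref{sec:nec} shows that this condition is necessary. Section~\ref{sec:hier} passes from MSO transducers to all of~$\mathcal H$.

\section{Notation}
\label{sec:not}

We assume familiarity with tree automata~\cite{gecste84} and with their effective equivalence to MSO logic, also on trees with marked positions~\cite{coueng12}. The set of trees over a ranked alphabet~$\Sigma$ is~$T_\Sigma$. A tree~$t$ has positions (or nodes)~$\pos(t)$ and size~$\abs t$, and $\abs t_A$ counts its nodes with a label in $A \subseteq \Sigma$. The set~$\desc(z)$ of \emph{descendants} of a node~$z$ includes~$z$. By Parikh's theorem, $\{\abs t_A \mid t \in L\}$ is effectively ultimately periodic for every regular tree language~$L$.

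The composition $\tau_1 \mathbin; \tau_2$ applies $\tau_1$ first. A tree transformation~$\tau$ \emph{preserves regularity} if $\tau(L)$ is regular for every regular~$L$. Functions may be partial. A function~$f$ is of \emph{linear size increase} if $\abs{f(t)} = O(\abs t)$ on~$\dom(f)$.

A \emph{context} is a tree with exactly one occurrence of the extra leaf~$\square$, which does not count towards its size. Its \emph{spine} is the path from the root to~$\square$. Substitution for~$\square$ is written as juxtaposition. A \emph{letter} is a context in which $\square$ is a child of the root. Every context is a product of letters in a unique way, so we may treat contexts as words.

A \emph{pattern}~$\pi$ is a tree that may contain additional unary nodes~$\langle d\rangle$, called \emph{loops}, where $d \neq \square$ is a context. If its loops are $\langle d_1\rangle, \dotsc, \langle d_r\rangle$, then the tree $\pi(n_1, \dotsc, n_r)$ results from replacing each~$\langle d_i\rangle$ by~$d_i^{n_i}$. The set~$L(\pi)$ of all these trees, for $n_1, \dotsc, n_r \geq 0$, is regular. We abbreviate $\pi(n, \dotsc, n)$ by~$\pi(n)$.

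\begin{lemma}[pumping] \upshape
\label{lm:pump}
Let $L \subseteq T_\Sigma$ be regular and $A, B \subseteq \Sigma$.
\begin{compactenum}[(a)]
\item It is decidable whether $\abs t_A$ is bounded on~$L$. If it is not, then $L(\pi) \subseteq L$ for a pattern~$\pi$ with one loop, and this loop contains a symbol of~$A$.
\item If $\min(\abs t_A, \abs t_B)$ is unbounded on~$L$, then $L(\pi) \subseteq L$ for a pattern~$\pi$ with two loops such that $\abs{\pi(m,n)}_A \geq m$ and $\abs{\pi(m,n)}_B \geq n$.
\end{compactenum}
\end{lemma}

\begin{proof}
Decidability follows from Parikh's theorem. Fix a deterministic bottom-up automaton for~$L$ and a tree $t \in L$ with $\abs t_A$ large. If we always descend into a subtree with the most symbols of~$A$, then we see more values of~$\abs{\cdot}_A$ than there are states. Hence $t = cds$, where $ds$~and~$s$ have the same state and $d$ contains a symbol of~$A$. Copies of~$d$ can be inserted above~$ds$ without changing the state at any old position. For~(b) we insert a loop for~$A$ and a loop for~$B$ into the same tree. \qed
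\end{proof}

\section{Transducers, reversal, and summation}
\label{sec:models}

We use the formulation of \lxt{} from~\cite{fulmal13}. There are finitely many states, some of them initial, and each state~$p$ has a regular look-ahead language. There are finitely many rules $l \stackrel q\longrightarrow r$. The input tree~$l$ and the output tree~$r$ may have states as leaves, no state occurs twice in either of them, and all states of~$r$ occur in~$l$. The relations~$\tau_q$ are the least ones with the following property. Take a rule for~$q$, replace each state~$p$ of~$r$ in the two sides by the two components of a pair in~$\tau_p$, and replace each remaining state by a tree in its look-ahead language. Then the resulting pair is in~$\tau_q$. The transducer computes the union of the~$\tau_q$ for initial~$q$.

The transformations in~$\LXT$ are given by linear bimorphisms~\cite{mal08}, so they and their inverses preserve regularity. They include the linear tree homomorphisms. They also include every transformation that attaches additional labels to the input, subject to an MSO condition on the labeled tree.

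\begin{definition}
Reserve binary symbols $\cons$~and~$+$, a unary symbol~$\suc$, and nullary symbols $\nil$, $1$, and~$0$. We write $[t_1, \dotsc, t_n]$ for $\cons(t_1, \dotsb \cons(t_n, \nil) \dotsb)$. For every ranked alphabet containing these symbols we define two functions.
\begin{compactitem}
\item The function~$\rev$ is defined on the trees in which the second child of each~$\cons$ is labeled $\cons$ or~$\nil$. It is given by
\[ \rev([t_1, \dotsc, t_n]) = [\rev(t_n), \dotsc, \rev(t_1)] \]
and by $\rev(\sigma(t_1, \dotsc, t_k)) = \sigma(\rev(t_1), \dotsc, \rev(t_k))$ for $\sigma \notin \{\cons, \nil\}$.
\item If $t \in T_{\{+,1\}}$ has $n$~leaves, then $\summ(t) = \suc^n(0)$. For all other trees, $\summ(\sigma(t_1, \dotsc, t_k)) = \sigma(\summ(t_1), \dotsc, \summ(t_k))$.
\end{compactitem}
Let $\mathcal D$ be the composition closure of $\LXT \cup \{\rev\}$, and let $\mathcal C$ be that of $\LXT \cup \{\rev, \summ\}$.
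\end{definition}

Both functions are MSO definable. After a renaming we may assume that the transducers to be decomposed do not use the reserved symbols.

\begin{lemma} \upshape
\label{lm:sound}
All transformations in~$\mathcal C$ and their inverses preserve regularity.
\end{lemma}

\begin{proof}
Inverses of MSO-definable functions preserve regularity, and $\rev$ is its own inverse. It remains to consider $\summ(L)$ for a language~$L$ given by a deterministic bottom-up automaton. Replacing each maximal subtree from~$T_{\{+,1\}}$ by its state turns~$L$ into a regular language. We obtain~$\summ(L)$ from it by substituting $\{\suc^n(0) \mid n \in N_q\}$ for each state~$q$, where $N_q$ contains the numbers of leaves of the trees in~$T_{\{+,1\}}$ with state~$q$. Each~$N_q$ is ultimately periodic, so $\summ(L)$ is regular. \qed
\end{proof}

The stronger models will be handled through the following description (see~\cite{bloeng00,coueng12}).

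\begin{definition}
A \emph{graph transducer}~$M$ consists of a finite set~$Q$ with $\abs Q \geq 2$ and of MSO formulas that define a domain and, for each tree~$t$ in it, a graph~$G(t)$ with vertices in $Q \times \pos(t)$. Every vertex has an output label, and if this label has rank~$r$, then the vertex has $r$~outgoing edges numbered $1, \dotsc, r$. The graph is acyclic and has a root that reaches all vertices. The \emph{origin} of the vertex~$(q,v)$ is~$v$.

Unfolding~$G(t)$ from a vertex~$x$ yields a tree~$U(x)$. The output~$M(t)$ is the unfolding from the root, so each output node is an \emph{occurrence} of a vertex. If each vertex always has exactly one occurrence, then $M$ is an \emph{MSO transducer}, and we identify $G(t)$~with~$M(t)$. The functions computed by MSO transducers form the class~$\MSOT$.
\end{definition}

Let $\dTT$ be the class of functions computed by deterministic tree-walking tree transducers with regular look-around~\cite{enginaman21}, and let $\mathcal H = \bigcup_{k \geq 1} \dTT^k$. Every function in~$\dTT$ is computed by a graph transducer, whose vertices are the reachable configurations that emit a symbol. Apart from this, we only need the following facts.

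\begin{theorem}[{\cite[Sections 4--9]{enginaman21}}] \upshape
\label{thm:eim}
The following statements hold effectively.
\begin{compactenum}[(a)]
\item The class~$\mathcal H$ is the composition closure of the deterministic macro tree transducers. It contains every function computed by a composition of nondeterministic tree-walking or macro tree transducers. Its members have regular domains.
\item $\MSOT \subseteq \dTT$ and $\MSOT \mathbin; \dTT \subseteq \dTT$.
\item Every $f \in \dTT^k$ can be written as $g_1 \mathbin; \dotsb \mathbin; g_k$ with $g_i \in \dTT$ such that all intermediate results for $t \in \dom(f)$ have size $O(\abs{f(t)})$.
\item It is decidable whether $f \in \mathcal H$ is of linear size increase. If it is, then $f \in \MSOT$.
\end{compactenum}
\end{theorem}

Linear multi bottom-up tree transducers can be simulated by two top-down tree transducers~\cite{mal08}, so the functions they compute are in~$\mathcal H$ by~(a).

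\section{Transducers of bounded width}
\label{sec:width}

An MSO transducer can produce distant parts of the output from the same part of the input. We measure the extent to which this happens.

\begin{definition}
Let $M$ be an MSO transducer, $t \in \dom(M)$, and let $V$ be the set of nodes of~$M(t)$. The \emph{width}~$\wdt(X)$ of $X \subseteq V$ is the least number of positions whose removal from~$t$ leaves no connected component containing origins of both $X$~and~$V \setminus X$. Let $\wdt(z) = \wdt(\desc(z))$ for $z \in V$. The transducer has \emph{bounded width} if $\wdt(z)$ is bounded independently of $t$~and~$z$.
\end{definition}

The width of a Boolean combination of sets is at most the sum of their widths. Our goal in this section is to show that transducers of bounded width compute functions in~$\mathcal D$. Most of the work is combinatorial.

A \emph{binary tree on}~$V$ is a rooted, unordered tree with leaf set~$V$ in which all inner nodes have two children. A \emph{cubic tree on}~$V$ is an unrooted tree with leaf set~$V$ in which all inner nodes have degree three. In either kind of tree~$T$, the \emph{hull} of a nonempty set $Y \subseteq V$ is the least connected subgraph containing~$Y$. Suppressing its nonbranching inner nodes yields the tree~$T[Y]$ on~$Y$.

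A \emph{move} in a binary tree selects pairwise disjoint downward paths of inner nodes. On all of them simultaneously it performs the replacement
\[ (A_1, (A_2, \dotsb (A_{n-1}, A_n) \dotsb)) \quad\longmapsto\quad (A_n, (A_{n-1}, \dotsb (A_2, A_1) \dotsb)) \enspace, \]
where the $n-1$ displayed inner nodes form the path. A move can be undone by a move. If the path starts at the root, then the move merely puts the root on the edge above~$A_n$. A second move, on the path without its top node, restores the order of $A_1, \dotsc, A_{n-1}$. Thus two moves \emph{extract} any proper subtree~$A$, that is, they produce $(A, T')$, where $T'$ is the tree with~$A$ deleted.

\begin{lemma}[common pieces] \upshape
\label{lm:pieces}
Let $T$~and~$T'$ be binary trees on~$V$, and let $V_1, \dotsc, V_r$ be a partition of~$V$. Suppose that the hulls of the~$V_i$ are pairwise disjoint in both trees, and that $T[V_i]$~and~$T'[V_i]$ differ at most in the position of the root. Then at most $9r$~moves transform $T$ into~$T'$.
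\end{lemma}

\begin{proof}
A set~$V_i$ whose hull has a deepest top node is the leaf set of a subtree. Extract this subtree and continue in the remainder. After at most $2r$~moves we have a comb of the trees~$T[V_i]$, and $r$~further extractions sort it by index. The same applies to~$T'$. A single move adjusts the roots of all pieces. \qed
\end{proof}

Given a distinguished leaf~$\rho$, we regard a cubic tree as a binary tree by putting the root on the edge at~$\rho$. A \emph{region} of a cubic tree~$T$ is a nonempty connected set~$R$ of inner nodes. Its \emph{branches} are the components of~$T - R$. Contracting each branch to a leaf gives a cubic tree~$T_R$, and to \emph{rearrange}~$R$ means to replace~$T_R$ by another cubic tree on the same branches. Without the branch containing~$\rho$, the tree~$T_R$ is a binary tree, and its moves are moves of~$T$. Such moves can be performed in disjoint regions at the same time.

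Now let $T$ be a cubic tree on $A \cup B$, where $A \cap B = \{z\}$ and $\abs A, \abs B \geq 2$. To \emph{cut}~$T$ along~$(A,B)$, take disjoint copies of $T[A]$~and~$T[B]$ and \emph{join} them at~$z$: merge their two leaves~$z$ into a new inner node, and attach a leaf~$z$ to it. The \emph{zone} of the cut is the intersection of the hulls of $A$~and~$B$ in~$T$.

\begin{lemma}[one cut] \upshape
\label{lm:cut}
Suppose that removing at most $k$~edges of~$T$ separates $A \setminus \{z\}$ from~$B \setminus \{z\}$. Then the inner nodes of the zone form a region~$R$, and the cut is a rearrangement of~$R$. Whichever branch contains~$\rho$, it is achieved by at most $9(k+2)$ moves in~$R$.
\end{lemma}

\begin{proof}
The zone is connected and contains $z$ and its neighbor, but no other leaf. A branch other than~$\{z\}$ cannot have leaves in both $A$~and~$B$, since then its node adjacent to~$R$ would lie in both hulls. Hence all branches survive the cut unchanged, and the cut of~$T$ arises from the corresponding cut of~$T_R$.

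In~$T_R$, at most $k$~edges separate the two kinds of branches. Remove them and the edge at~$z$. This partitions the leaves into at most $k+2$ sets, each of which is~$\{z\}$ or lies on one side of the cut and avoids~$z$. Before and after the cut, these sets have disjoint hulls and induce the same unrooted trees. This remains true when the branch containing~$\rho$ is deleted, so Lemma~\ref{lm:pieces} applies. \qed
\end{proof}

Let $u$ be a ranked tree with node set~$V$ and root~$\rho$. If $u$ has one node, then its \emph{encoding} is the leaf~$\rho$. Otherwise an encoding of~$u$ is a binary tree~$(\rho, B)$ on~$V$, where $B$ is obtained from some binary tree on the children of~$\rho$ by substituting encodings of their subtrees. Given any tree~$T$ on~$V$, the \emph{wire} of an edge of~$u$ is the path in~$T$ between its two ends.

\begin{lemma}[rearrangement] \upshape
\label{lm:rearr}
For every $k \geq 1$ one can compute~$N$ with the following property. Let $u$ be a ranked tree with node set~$V$, and let $T$ be a binary tree on~$V$ such that
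\begin{compactenum}[(a)]
\item every node of~$T$ lies on at most $k$~wires, and
\item for every $z \in V$, removing at most $k$~edges of~$T$ separates the descendants of~$z$ in~$u$ from the other elements of~$V$.
\end{compactenum}
Then at most $N$~moves transform~$T$ into an encoding of~$u$.
\end{lemma}

\begin{proof}
We may assume $\abs V \geq 2$. One move puts the root of~$T$ on the edge at the root~$\rho$ of~$u$. From now on $T$ is the corresponding cubic tree.

\emph{Intermediate trees.} We split~$u$ successively at its nodes. Let $S$ be the set of nodes used so far. A node is \emph{open} if it is not in~$S$ and is neither the root nor a leaf of~$u$. Initially $S = \emptyset$, and $V$ is the only \emph{part}. An open node~$z$ lies in a unique part~$Y$. Adding $z$ to~$S$ replaces~$Y$ by the two parts
\[ Y^\downarrow = Y \cap \desc(z) \qquad\text{and}\qquad Y^\uparrow = (Y \setminus \desc(z)) \cup \{z\} \enspace. \]
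The parts depend only on~$S$. They are connected in~$u$, and every edge of~$u$ lies in exactly one of them. In particular, the hull of a part is the union of the wires of its edges.

Let $T_S$ consist of the trees~$T[Y]$ for all parts~$Y$, joined at the elements of~$S$. Then $T_\emptyset = T$, and adding $z$ to~$S$ cuts the piece~$T[Y]$ along $(Y^\downarrow, Y^\uparrow)$. If no node is open, then each part consists of a node and its children, so $T_S$ is an encoding of~$u$.

For an open node~$z$, let $Z(z)$ be the intersection of the hulls of $Y^\downarrow$~and~$Y^\uparrow$ in the original tree~$T$. It is connected, contains the zone of the cut in~$T[Y]$, and can only shrink as $S$ grows. Call a set of open nodes \emph{independent} if any two of them in the same part have disjoint sets~$Z(z)$.

An independent set can be added to~$S$ with $9(k+2)$ moves. Indeed, the regions given by Lemma~\ref{lm:cut} are pairwise disjoint in~$T_S$. If $z$~and~$z'$ lie in the same part, then the zone of~$z'$ lies within one branch of the region of~$z$. Cutting at~$z$ therefore changes neither the region of~$z'$ nor the assignment of its branches to the two sides. So the simultaneous rearrangements have the same result as the successive cuts.

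It remains to exhaust the open nodes by boundedly many independent sets.

\emph{Tracks.} Orient~$T$ downwards from~$\rho$. Split each wire at its top node into two downward paths, called half-wires. Every node lies on at most~$2k$ of them. At each node~$v$ with children, consider the half-wires containing $v$ and a child of~$v$. Choose one with a highest top node, and \emph{prefer} the child on it. The edges to preferred children partition the nodes of~$T$ into downward paths, which we call \emph{tracks}.

If a half-wire~$h$ leaves a track at~$v$, then a half-wire~$h'$ with a top at least as high passes from~$v$ to the other child. Thus $h'$ contains the top of~$h$, and $v$ is the last common node of $h$~and~$h'$. This happens for at most $2k$ nodes~$v$. Hence a wire meets at most $4k+2$ tracks.

Consider $Z(z)$ for $S = \emptyset$. Let $F$ consist of the edges given by~(b) and the edge at~$z$. A component of $T - F$ other than~$\{z\}$ is disjoint from $V^\downarrow$ or from~$V^\uparrow$. A node of~$Z(z)$ in this component therefore lies on a wire with both ends outside it. Consequently $Z(z)$ is covered by the at most $k(k+1)$ wires that use an edge of~$F$. At all times, then, $Z(z)$ meets at most
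\[ b = k(k+1)(4k+2) \]
tracks.

\emph{Phases.} The \emph{head} of an open node~$z$ is the intersection of~$Z(z)$ with the track containing the top of~$Z(z)$. It is an interval of this track. At the start of a phase we do the following for each part~$Y$ and each track. Among the open nodes of~$Y$ with head on this track, we choose an inclusion-minimal subset whose heads cover all these heads. By minimality, no node of the track lies in three of the chosen heads.

Fix $Y$ and a node~$v$ of~$T$. Suppose that $v \in Z(z)$ for a chosen $z \in Y$. The head of~$z$ lies on one of the last $b$~tracks met by the path from $\rho$ to~$v$, and it contains the last node of that track on this path. So there are at most~$2b$ such~$z$.

Color the chosen nodes of~$Y$ greedily, in order of increasing depth of the top of~$Z(z)$, giving different colors to intersecting sets. An earlier set that meets~$Z(z)$ contains its top, so $2b$~colors suffice. Using the same colors for all parts, we obtain $2b$~independent sets. The phase adds them to~$S$ one after another.

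\emph{Number of phases.} Let $c_Y(v)$ be the number of edges of the part~$Y$ whose wire contains~$v$. For an open node~$z$ in the part~$Y$, let
\[ \Psi(z) = \sum_{\text{tracks } P} \max\, \{c_Y(v) \mid v \in P \cap Z(z)\} \enspace, \]
where $\max \emptyset = 0$. Then $1 \leq \Psi(z) \leq bk$, and no summand ever increases.

Suppose that $z$ is still open after a phase, and that its part has shrunk from $Y$ to~$Y'$. Each node~$v$ of its old head belonged to~$Z(z')$ for a chosen $z' \in Y$. So on both sides of~$z'$, some edge of~$Y$ has a wire through~$v$. Since $Y'$ lies on one side of~$z'$, we get $c_{Y'}(v) < c_Y(v)$. The summand for the track of the old head has thus decreased. After $bk$~phases no node is open, and $N = 1 + 18b^2k(k+2)$ suffices. \qed
\end{proof}

Next we turn the moves into transducers. For an input~$t$ of an MSO transducer, let $\hat t$ be the ordered binary tree on $Q \times \pos(t)$ in which each position~$v$ is replaced by a comb carrying the leaves~$(q,v)$ and the trees for the children of~$v$. In an ordered binary tree, we \emph{represent} each inner node by the leftmost leaf of its right subtree. Distinct inner nodes have distinct representatives.

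\begin{theorem} \upshape
\label{thm:width}
Every MSO transducer~$M$ of bounded width computes a function in~$\mathcal D$.
\end{theorem}

\begin{proof}
Let $u = M(t)$ have node set~$V$, and let $T = \hat t[V]$. We check the conditions of Lemma~\ref{lm:rearr} with a constant independent of~$t$. For~(b), take a smallest set of separating positions and remove all edges incident with their combs.

For~(a), fix a position~$v$ and a deterministic bottom-up automaton for the relation ``$y$~is the $i$-th child of~$x$ in~$u$''. Let $(x,y)$~and~$(x',y')$ be two such pairs, where the origins of $x$~and~$x'$ are in the subtree at~$v$ and those of $y$~and~$y'$ are not. If marking~$x$ and marking~$x'$ lead to the same state at~$v$, then $y$ is also a child of~$x'$, so $x = x'$. If instead only the origins of $y$~and~$y'$ are in the subtree, then equal states imply $y = y'$. Hence an edge of~$t$ separates the origins of the ends of only boundedly many edges of~$u$. A wire that meets the comb of~$v$ either ends at some~$(q,v)$ or crosses an edge of~$t$ at~$v$. This proves~(a).

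Consequently, a fixed number~$N$ of (possibly empty) moves transforms~$T$ into an encoding of~$u$. A move is specified by an instruction at each inner node. The instruction says whether to exchange the children, and whether the node is the last node of a selected path, another node of such a path, or unselected. Given the instructions, a linear tree homomorphism turns the selected paths into lists $[A_1, \dotsc, A_n]$. Then $\rev$ is applied, and an \lxt{} turns the lists back into combs. Similarly, an \lxt{} recovers~$u$ from an encoding if the root of each subencoding carries an instruction naming the output symbol, the shape of the top fragment, and the order of the children.

All instructions come from a finite set, and each can be stored at the leaf that represents its node at the relevant stage. We therefore annotate every pair in $Q \times \pos(t)$ with a bit for membership in~$V$, an output label, and $N+1$ instructions. The following fixed composition~$\Phi$ processes the annotated tree. It builds~$\hat t$ and deletes the unwanted leaves using look-ahead. It then performs the $N$~moves and the decoding, each preceded by a relabeling that fetches the instructions from the representatives.

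Every step of~$\Phi$ is in~$\LXT$ or is~$\rev$. Every step is also an MSO-definable function through which the surviving leaves can be tracked. It is thus an MSO property of the annotated tree that $t \in \dom(M)$ and that $\Phi$ produces~$G(t)$, with each leaf $z \in V$ becoming the node~$z$. Every $t \in \dom(M)$ has such an annotation. An \lxt{} that guesses one, followed by~$\Phi$, computes~$M$. \qed
\end{proof}

\section{A decidable sufficient condition}
\label{sec:tame}

Bounded width is not necessary for the preservation of regularity.

\begin{example}
\label{ex:twoway}
Consider the MSO transducer that walks down~$\gamma^n(\alpha)$, printing~$\delta$ at every~$\gamma$, and then walks up, printing~$\delta'$ at every~$\gamma$. It ends by printing~$\alpha$. The first node printed on the way up has width~$n$. If $\delta \neq \delta'$, then the range is not regular. If $\delta = \delta'$, then the function is a linear tree homomorphism.
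\end{example}

We therefore allow large width inside periodic paths of the output.

\begin{definition}
Let $K \geq 1$ and $\ell = K!$. A node~$z$ of a tree is \emph{thin} if exactly one of its children has more than $K$~descendants. This child is denoted by~$z^+$, and $\lambda(z)$ is the letter leading from $z$ to~$z^+$. The node~$z$ is \emph{periodic} if there are thin nodes $z = z_0, z_1, \dotsc, z_\ell$ with $z_{i+1} = z_i^+$ and $\lambda(z_0) = \lambda(z_\ell)$. It is \emph{interior} if it is periodic and has a periodic parent.

An MSO transducer is \emph{$K$-tame} if $\wdt(z)$ is bounded over all inputs and all output nodes~$z$ that are not interior.
\end{definition}

Only finitely many letters have the form~$\lambda(z)$, so thin, periodic, and interior nodes are MSO definable. The transducer of Example~\ref{ex:twoway} with $\delta = \delta'$ is $1$-tame.

\begin{lemma} \upshape
\label{lm:witness}
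It is decidable whether an MSO transducer~$M$ is $K$-tame. If it is not, then there are contexts $c$~and~$d$, a tree~$s$, and a vertex~$z$ with origin in $c$~or~$s$ such that for all $n \in \nat$
\begin{compactitem}
\item $cd^ns \in \dom(M)$, and $z$ is a node of $M(cd^ns)$ that is not interior, and
\item each copy of~$d$ contains the origin of a descendant of~$z$ and the origin of a nondescendant of~$z$.
\end{compactitem}
\end{lemma}

\begin{proof}
By Menger's theorem, $\wdt(z)$ is the greatest number of disjoint paths in~$t$ from origins of descendants of~$z$ to origins of nondescendants. Paths with a single node are allowed. Mark in~$t$ a vertex~$z$ that is not interior, these two sets of origins, the nodes of a family of such paths, and the top node of each path. The correctly marked trees form a regular language. Apply Lemma~\ref{lm:pump}(a) to the marks of top nodes. In the unbounded case, the loop cannot contain the unique mark of~$z$. It contains origins of both kinds because the number of disjoint paths grows with~$n$. \qed
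\end{proof}

\begin{theorem}[decomposition] \upshape
\label{thm:tame}
Every $K$-tame MSO transducer~$M$ computes a function in $\mathcal D \mathbin; \summ \mathbin; \mathcal D$.
\end{theorem}

\begin{proof}
Let $k$ bound the widths of the nodes that are not interior, and let $u = M(t)$. A \emph{chain} is a maximal sequence $C = (z_1, \dotsc, z_r)$ of periodic nodes with $z_{i+1} = z_i^+$. Its \emph{block} is $\hat C = \desc(z_1) \setminus \desc(z_r^+)$. Distinct chains have disjoint blocks. Neither $z_1$ nor~$z_r^+$ is interior, so $\wdt(\hat C) \leq 2k$. The word $\lambda(z_1) \dotsm \lambda(z_r)$ is a prefix of $www\dotsm$, where $w$ consists of the $\ell$~letters that start at~$z_1$. There are finitely many possible words~$w$.

Define $g(t)$ by replacing each block of~$u$ by the context $\bar w(E_C, \square)$. Here $\bar w$ is a new binary symbol, and $E_C$ is the tree~$\hat t[C]$ with inner nodes labeled~$+$ and leaves labeled~$1$. We map the nodes of~$g(t)$ to those of~$u$ by a function~$\mu$. It sends $\bar w$ to~$z_1$ and the inner nodes of~$E_C$ to their representatives in~$C$, and it fixes all other nodes. If each node~$y$ is given the origin of~$\mu(y)$, then $g$ is computed by an MSO transducer.

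This transducer has bounded width. If $y$ is not in any~$E_C$, then its descendants form the set $\mu^{-1}(\desc(\mu(y)))$, and $\mu(y)$ is not interior. So $\wdt(y) \leq k$. Now let $y$ be a node of~$E_C$, and hence of~$\hat t$. Let $X$ be the set of nodes of~$u$ that lie below~$y$ as leaves of~$\hat t$. Then $\wdt(X) \leq 1$. The descendants of~$y$ in~$g(t)$ differ from $\mu^{-1}(\hat C \cap X)$ in at most two nodes, namely $\bar w$ and one proper ancestor of~$y$ in~$E_C$. So $\wdt(y) \leq 2k+3$.

The function~$\summ$ turns $E_C$ into~$\suc^r(0)$. Let $h$ replace each context $\bar w(\suc^r(0), \square)$ by the first $r$~letters of $www\dotsm$. Then $M = g \mathbin; \summ \mathbin; h$. An MSO transducer computes~$h$ by producing the $i$-th letter at the $i$-th symbol~$\suc$. It has bounded width: for a node in this letter it suffices to remove this position and the one labeled~$\bar w$, and for any other node it suffices to remove its origin. By Theorem~\ref{thm:width}, both $g$~and~$h$ are in~$\mathcal D$. \qed
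\end{proof}

The constructions so far are effective. An existing bound on the width can be found by testing one MSO sentence for each candidate.

\section{Necessity of the condition}
\label{sec:nec}

We first describe the outputs of a graph transducer on the instances of a pattern. It will be important in Section~\ref{sec:hier} that the constants in this description do not depend on the pattern.

Fix a graph transducer~$M$. Let $\mathcal A$ be a deterministic bottom-up automaton that reads trees~$t$ with at most two marked elements of $Q \times \pos(t)$. Its state at the root shall determine whether $t \in \dom(M)$, whether the marked elements are vertices, their labels, whether they are the root, which edges join them, and whether one reaches the other. A context is \emph{idempotent} if, without marks, it induces an idempotent map on the states of~$\mathcal A$.

Let $\pi$ be a pattern with idempotent loops such that $\pi(n) \in \dom(M)$ for all $n \geq 1$. We consider $G(\pi(n))$ for $n \geq 15$, and number the copies of each loop $1, \dotsc, n$ from the top. The copies containing marks divide a loop into gaps of unmarked copies. By idempotency, the answers of~$\mathcal A$ depend on these gaps only through which of them are empty. We call this the \emph{gap principle}.

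A vertex is \emph{outer} if its origin is outside the loops or in the first or last copy of a loop. The other vertices have the form~$(x,j)$ with $2 \leq j \leq n-1$. Here $j$ is the number of the copy, and the \emph{template}~$x$ specifies an element of~$Q$, a loop, and a position in this loop. For different~$n$, we identify vertices outside the loops or at the same distance from the same end of a loop. The gap principle has the following two instances.
\begin{compactitem}
\item The relations between $(x,j)$~and~$(y,j')$ depend only on $x$, $y$, and, within the same loop, on whether $j'-j$ is $\leq -2$, $-1$, $0$, $1$, or~$\geq 2$.
\item The relations between an outer vertex and~$(x,j)$ are the same for all $3 \leq j \leq n-2$.
\end{compactitem}
A template~$x$ is \emph{large} if $(x,j)$ reaches a vertex that is neither outer nor in the copies $j-1$, $j$, $j+1$ of the same loop. For $4 \leq j \leq n-3$ this does not depend on $j$~or~$n$. The other templates are \emph{small}.

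\begin{lemma}[loops] \upshape
\label{lm:loops}
Either $\abs{M(\pi(n))} = \Omega(n^2)$, or the following statements hold for all $n \geq 15$.
\begin{compactenum}[(a)]
\item Every large template~$x$ has a context $P_x \neq \square$ and is \emph{descending} or \emph{ascending}. If it is descending, then for $6 \leq j \leq n-6$ there is a path from $(x,j)$ to~$(x,j+1)$, and unfolding along it gives $U(x,j) = P_x\, U(x,j+1)$. If it is ascending, then the same holds with the two vertices exchanged. This copy of~$P_x$ comes from outer vertices and from the copies $j-3, \dotsc, j+4$ of the loop.
\item There is a pattern~$\pi'$, whose loops are among the~$P_x$, such that $M(\pi(n)) = \pi'(n-12)$.
\item If $z$ is outer and $\abs{U(z)}$ is unbounded as $n$ grows, then $z$ reaches~$(x,j)$ for some large~$x$ and all $3 \leq j \leq n-2$.
\end{compactenum}
\end{lemma}

\begin{proof}
An edge whose target is not outer stays within one loop and changes the copy number by at most one. Otherwise the copy of the target has nonempty gaps on both sides. Enlarging either gap then gives two different targets for the same edge in~$G(\pi(n+1))$. For the same reason the root is outer. If $x$ is small, then the graph reachable from~$(x,j)$ does not depend on~$n$ or on $4 \leq j \leq n-3$, and neither does~$U(x,j)$.

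Assume that the output size is not~$\Omega(n^2)$. Call an output node \emph{heavy} if it has at least $n/4$ descendants. By assumption, the outputs do not contain $\Omega(n)$ pairwise incomparable heavy nodes. If $x$ is large, $n$ is large, and $j$ is within distance one of the middle third of the loop, then all occurrences of~$(x,j)$ are heavy by the gap principle. We draw three conclusions for $3 \leq j \leq n-2$.

First, if $(x,j)$ has an edge to an outer vertex~$w$, then $U(w)$ does not depend on~$n$. Indeed, $w$ has $\Omega(n)$ incoming edges and hence $\Omega(n)$ occurrences, which are incomparable by acyclicity. If $w$ reached some~$(y,j')$ with $3 \leq j' \leq n-2$, then it would reach all of these, and its occurrences would be heavy. So the graph reachable from~$w$ is independent of~$n$.

Second, at most one edge of~$(x,j)$ leads to a vertex with a large template. Otherwise $\Omega(n)$ output nodes have two heavy children, and the tree formed by the heavy nodes has $\Omega(n)$ leaves.

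Third, if $x$ is large, then one of two vertices $(x,j)$~and~$(x,j+2)$ reaches the other. Otherwise the vertices~$(x,j)$ with even~$j$ in the middle third have pairwise incomparable heavy occurrences. We call~$x$ descending if $(x,j)$ reaches~$(x,j+2)$, and ascending otherwise.

For~(a), let $x$ be descending; the other case is symmetric. Take $n$ large and $j$ in the middle. Consider a path from $(x,j)$ to~$(x,j+i)$, where $1 \leq i \leq 3$. It stays in the copies $j-1, \dotsc, j+i+1$ of the loop. Indeed, any other vertex reachable from~$(x,j)$ is also reachable from~$(x,j+i)$, and would lie on a cycle. All templates on the path are large, because $(x,j+i)$ reaches~$(x,j+i+3)$.

By the second conclusion, each template on such a path determines the next template and the change of the copy number. Let $\delta$ be the total change when the template~$x$ first recurs. Paths exist for $i = 2$ and $i = 3$, so both numbers are positive multiples of~$\delta$. Thus $\delta = 1$, and we have a path from $(x,j)$ to~$(x,j+1)$ within the copies $j-1, \dotsc, j+2$. By the gap principle the same path exists for all $n \geq 15$ and $6 \leq j \leq n-6$. The edges branching off it lead to outer vertices or to vertices with small templates in the copies $4, \dotsc, n-3$. Their unfoldings do not depend on $j$~or~$n$. This defines~$P_x$ and proves~(a).

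For~(b), let $W$ contain the vertices with origin outside the loops or in the first or last seven copies of a loop. We write an equation for~$U(w)$ for each $w \in W$. Unless $w$ is in copy $7$ or~$n-6$, we use its label and its successors, which lie in~$W$ and do not depend on~$n$. For small~$x$, the trees $U(x,7)$~and~$U(x,n-6)$ are constant. For large~$x$ we use
\begin{align*}
U(x,7) &= P_x^{n-12}\, U(x,n-5) \enspace, & U(x,n-6) &= P_x\, U(x,n-5) && \text{if $x$ is descending,} \\
U(x,7) &= P_x\, U(x,6) \enspace, & U(x,n-6) &= P_x^{n-12}\, U(x,6) && \text{if $x$ is ascending.}
\end{align*}
The system depends on~$n$ only through the exponents. It is not recursive, since the graph is acyclic. Solving it by substitution expresses every~$U(w)$ by a pattern, which proves~(b). If $\abs{U(z)}$ is unbounded, then its expression uses an equation for a large template~$x$. So $z$ reaches $(x,7)$ or~$(x,n-6)$, and the gap principle gives~(c). \qed
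\end{proof}

We also need two simple observations, where $P \neq \square$ is a context.
\begin{compactenum}[(O1)]
\item If $\{u_n \mid n \in \nat\}$ is regular and its members contain arbitrarily high powers of~$P$, then there are a context~$C$ and a tree~$S$ such that, for infinitely many~$n$, the tree~$u_n$ has the form $CP^iS$. This follows by pumping one sufficiently high power.
\item Fix $C$, $P$, $S$, and $r \in \nat$. Every node of $CP^iS$ with sufficiently many descendants and sufficiently many nondescendants lies on the spine of~$P^i$, at distance at least~$r$ from both ends. The threshold does not depend on~$i$.
\end{compactenum}
They show that a witness from Lemma~\ref{lm:witness} lies on a periodic path whenever regularity is preserved. The main point of the next proof is to bound the period in terms of~$M$ alone.

\begin{theorem} \upshape
\label{thm:nec}
From an MSO transducer~$M$ one can compute $K \geq 1$ with the following property. If $M(L(\pi))$ is regular for every pattern~$\pi$ with one loop, then $M$ is $K$-tame.
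\end{theorem}

\begin{proof}
Let $\mathcal B$ be a deterministic bottom-up automaton that reads an input with one marked vertex~$y$ and a set of colored positions. It determines whether some colored position is the origin of a descendant of~$y$, and likewise for nondescendants. Write $d \equiv d'$ if the contexts $d$~and~$d'$ induce the same state maps in $\mathcal A$~and~$\mathcal B$ when they are unmarked and uncolored, and the same state map in~$\mathcal B$ when they are unmarked and fully colored. This is a computable congruence of finite index. Choose~$K$ such that every $d \neq \square$ is equivalent to some $d' \neq \square$ with $\abs Q \cdot \abs{d'} \leq K$. Let $\ell = K!$.

Suppose that the hypothesis holds but $M$ is not $K$-tame. Take $c$, $d$, $s$, and~$z$ from Lemma~\ref{lm:witness}. Replacing~$d$ by a power, we may assume $dd \equiv d$. Since $M$ has linear size increase, statements (a)--(c) of Lemma~\ref{lm:loops} hold for the pattern $c\langle d\rangle s$. By~(c), there is a large template~$x$ whose vertices~$(x,j)$ with $3 \leq j \leq n-2$ are descendants of~$z$. Let $P = P_x$.

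We claim that the letters of~$P$ have size at most~$K$ and that all powers of~$P$, as words, have period~$\ell$. To see this, choose $d' \equiv d$ as above, let $a = \ell + 15$, and consider
\[ t'_n = c\, d^a\, (d')^n\, d^a\, s \enspace. \]
Among the vertices with origin outside~$(d')^n$, the labels, edges, and reachability are the same as for the input $cd^{2a+n}s$.

If $x$ is descending, then let $y = (x,6)$ and $y' = (x,\ell+7)$, both in the first factor~$d^a$. If $x$ is ascending, then take the symmetric vertices in the second factor. By Lemma~\ref{lm:loops}(a), the context leading from $y$ to~$y'$ is~$P^{\ell+1}$, and none of its origins is in the middle $n$~copies. So the same context leads from $y$ to~$y'$ in~$M(t'_n)$.

In $cd^{2a+n}s$, each of the middle $n$~copies of~$d$ contains the origin of a descendant of~$y'$, namely one with template~$x$. It also contains the origin of a nondescendant of~$z$, and hence of~$y$. By the choice of~$\mathcal B$, the same holds for each copy of~$d'$ in~$t'_n$. Both $y$~and~$y'$ therefore have at least $n$~descendants and at least $n$~nondescendants in~$M(t'_n)$.

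Now apply Lemma~\ref{lm:loops}(b) to the pattern $cd^a\langle d'\rangle d^as$. The outputs are unbounded, so they contain $(P')^{n-12}$ for some $P' \neq \square$. Since $\abs{M(t'_n)} \leq \abs Q \cdot \abs{t'_n}$, we have $\abs{P'} \leq \abs Q \cdot \abs{d'} \leq K$. By (O1)~and~(O2), for some~$n$ both $y$~and~$y'$ lie on the spine of one power of~$P'$. Thus $P^{\ell+1}$ is a factor of a power of~$P'$. The letters of~$P'$ have size at most~$K$, and their number divides~$\ell$. So $P^{\ell+1}$ has period~$\ell$, and then so do all powers of~$P$. This proves the claim.

Finally, apply (O1) to $P$ and the trees $M(cd^ns)$. In these trees $z$ has at least $n$~descendants and $n$~nondescendants. By~(O2), for some~$n$ it lies on the spine of a power of~$P$, at distance more than $K + \ell + 1$ from both ends. By the claim, $z$ and its parent are periodic. This is a contradiction because $z$ is not interior. \qed
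\end{proof}

\section{The macro tree transducer hierarchy}
\label{sec:hier}

It remains to show that the regularity-preserving functions in~$\mathcal H$ are MSO definable. One loop no longer suffices for this. For unary symbols $a$, $b$, and~$\gamma$, the function $a^m(b^n(\alpha)) \mapsto \gamma^{mn}(\alpha)$ is in~$\mathcal H$ and maps every language with one loop to a regular language. On the inputs with $m, n \geq 2$, however, it produces exactly the composite numbers. We show that every function of superlinear size increase fails for a similar reason.

\begin{lemma} \upshape
\label{lm:quad}
If $f \in \mathcal H$ is not of linear size increase, then there are $\epsilon > 0$ and a pattern~$\pi$ with two loops such that $L(\pi) \subseteq \dom(f)$ and $\abs{f(\pi(m,n))} \geq \epsilon mn$ for all $m, n \in \nat$.
\end{lemma}

\begin{proof}
Let $k$ be minimal with $f \in \dTT^k$. Take the decomposition of Theorem~\ref{thm:eim}(c), and restrict~$g_1$ to the regular language~$\dom(f)$. Then $g_1$ is not of linear size increase. Otherwise $k \geq 2$, and Theorem~\ref{thm:eim}(b) and~(d) give $g_1 \mathbin; g_2 \in \dTT$, contrary to minimality. Since $\abs{g_1(t)} = O(\abs{f(t)})$, it suffices to prove the statement for~$g_1$.

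Take a graph transducer for~$g_1$, and let $r \geq 2$ bound the output ranks. Reachability is understood to be reflexive. For a vertex~$x$, let $A(x)$ contain the vertices with at least two outgoing edges whose targets reach~$x$. Let $B(x)$ contain the vertices reachable from~$x$. A path from the root to~$x$ is determined by its choices at~$A(x)$, and each element of~$A(x)$ gives a branching among these paths. Hence $x$ has between $\abs{A(x)} + 1$ and~$r^{\abs{A(x)}}$ occurrences. They are pairwise incomparable, and each has between $\abs{B(x)}$~and~$r^{\abs{B(x)}}$ descendants.

Suppose that $\min(\abs{A(x)}, \abs{B(x)})$ were bounded by a constant~$e$. Then the vertices with $\abs{B(x)} > e$ would have $O(\abs t)$ occurrences in total. All other output nodes would lie in subtrees of size at most~$r^e$, each attached to one of these occurrences or equal to the whole output. So $g_1$ would be of linear size increase.

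The minimum is therefore unbounded. Mark $x$ and the origins of $A(x)$~and~$B(x)$, and apply Lemma~\ref{lm:pump}(b). After erasing the marks we have $\abs{g_1(\pi(m,n))} \geq mn$. \qed
\end{proof}

\begin{lemma} \upshape
\label{lm:affine}
Suppose that $f \in \mathcal H$ maps $L(\pi)$ to a regular language for every pattern~$\pi$ with one loop. Then there are $a, p \geq 1$ such that, for all such patterns with $L(\pi) \subseteq \dom(f)$, the function $n \mapsto \abs{f(\pi(a+pn))}$ is affine on~$\nat$.
\end{lemma}

\begin{proof}
Take the decomposition $f = g_1 \mathbin; \dotsb \mathbin; g_k$ of Theorem~\ref{thm:eim}(c). Choose~$\omega$ such that $d^\omega$ is idempotent for all contexts~$d$ and for graph transducers of all~$g_i$. Let $q = 15\omega$. Consider any pattern~$\vartheta$ with $\vartheta(n) \in \dom(g_i)$ for all~$n$. Apply Lemma~\ref{lm:loops} after raising its loops to the power~$\omega$. We find that the trees $g_i(\vartheta(q(n+1)))$ either have size~$\Omega(n^2)$, or equal $\vartheta'(n)$ for a pattern~$\vartheta'$ and all $n \geq 0$.

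Starting with~$\pi$, we apply this to $g_1, \dotsc, g_k$ in turn. If the first case ever occurs, then $\abs{f(\pi(a'+p'n))} = \Omega(n^2)$ for some $a', p' \geq 1$. These sizes form an infinite set of density zero, which is not ultimately periodic. This contradicts the hypothesis, since the trees $\pi(a'+p'n)$ form a language with one loop. So the second case occurs $k$~times. Hence $f(\pi(a+pn)) = \pi'(n)$ for a pattern~$\pi'$, where $p = q^k$ and $a = q + \dotsb + q^k$. \qed
\end{proof}

\begin{lemma} \upshape
\label{lm:lsi}
If $f \in \mathcal H$ maps $L(\pi)$ to a regular language for every pattern~$\pi$ with at most two loops, then $f$ is of linear size increase.
\end{lemma}

\begin{proof}
Suppose not. Take $\pi$ from Lemma~\ref{lm:quad}, and take $a$~and~$p$ from Lemma~\ref{lm:affine}. The function $F(m,n) = \abs{f(\pi(a+pm, a+pn))}$ is affine in each argument, so
\[ F(m,n) = c_3mn + c_2m + c_1n + c_0 \]
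with integer coefficients. Lemma~\ref{lm:quad} gives $c_3 > 0$. We have
\[ c_3 \bigl(F(m,n) - c_0\bigr) + c_1c_2 = (c_3m + c_1)(c_3n + c_2) \enspace. \]
Divide each factor on the right by the greatest common divisor of its two coefficients, and call the results $F_1(m)$~and~$F_2(n)$. Choose~$N$ such that both are at least~$2$ for $m, n \geq N$.

By the hypothesis, $\{F(m,n) \mid m, n \geq N\}$ is ultimately periodic. So is its affine image
\[ E = \{F_1(m) F_2(n) \mid m, n \geq N\} \enspace, \]
say with period~$q$. By Dirichlet's theorem on primes in arithmetic progressions, both $F_1$~and~$F_2$ take arbitrarily large prime values. Hence $E$ contains arbitrarily large numbers~$e$ coprime to~$q$. For a sufficiently large one it contains all $e + iq$ with $i \in \nat$, and thus a prime, again by Dirichlet's theorem. But all elements of~$E$ are composite. \qed
\end{proof}

We can now combine the results.

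\begin{theorem} \upshape
\label{thm:main}
The following statements are equivalent for every $f \in \mathcal H$.
\begin{compactenum}[(i)]
\item The function~$f$ preserves regularity.
\item The language $f(L(\pi))$ is regular for every pattern~$\pi$ with at most two loops.
\item The function~$f$ is computed by a $K$-tame MSO transducer for some~$K$.
\item $f \in \mathcal D \mathbin; \summ \mathbin; \mathcal D$.
\item $f \in \mathcal C$.
\end{compactenum}
It is decidable whether they hold. If they do, then a decomposition as in~(iv) can be computed.
\end{theorem}

\begin{proof}
The implications from (i) to~(ii) and from (iv) to~(v) are immediate. Statement~(ii) implies~(iii) by Lemma~\ref{lm:lsi}, Theorem~\ref{thm:eim}(d), and Theorem~\ref{thm:nec}. Theorem~\ref{thm:tame} leads from (iii) to~(iv), and Lemma~\ref{lm:sound} from (v) to~(i).

To decide~(i), first test whether $f$ is of linear size increase. If it is not, then (i) fails. Otherwise construct an MSO transducer~$M$ for~$f$, compute~$K$ by Theorem~\ref{thm:nec}, and test by Lemma~\ref{lm:witness} whether $M$ is $K$-tame. If it is not, then (i) fails by Theorem~\ref{thm:nec}. If it is, then Theorem~\ref{thm:tame} yields the decomposition. \qed
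\end{proof}

\begin{corollary} \upshape
\label{cor:class}
The functions in~$\mathcal C$ are exactly the regularity-preserving functions in~$\mathcal H$.
\end{corollary}

\begin{proof}
A nondeterministic tree-walking transducer simulates an \lxt{} by checking left-hand sides with its look-around. Moreover, $\rev$ and~$\summ$ are in~$\MSOT$. By Theorem~\ref{thm:eim}(a) and~(b), every function in~$\mathcal C$ is therefore in~$\mathcal H$. Now apply Theorem~\ref{thm:main}. \qed
\end{proof}

Finally, we check that both additional operations are needed.

\begin{theorem} \upshape
Corollary~\ref{cor:class} becomes false if $\rev$ or~$\summ$ is omitted from the definition of~$\mathcal C$.
\end{theorem}

\begin{proof}
Consider a composition that computes a function~$f$. Restrict the outputs of each \lxt{} in it to the regular domain of the remaining composition. This is possible because $\LXT$ is closed under composition on the right with linear top-down tree transducers~\cite[Section~4]{fulmal13}. Starting from $t \in \dom(f)$, every choice of intermediate outputs now leads to~$f(t)$.

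For each input of height~$n$ in its domain, an \lxt{} has an output of height~$O(n)$. It suffices to remove cycles of rules that consume no input. Moreover, $\rev$ maps trees of height~$n$ to trees of height~$O(n^2)$. So the functions in~$\mathcal D$ increase the height at most polynomially. But $\summ$ increases the height of full binary trees exponentially, and hence $\summ \notin \mathcal D$.

For the other operation, consider families of trees $c\, d^m c' e^n s$, where the contexts $d$~and~$e$ may be~$\square$. If an \lxt{} is defined on such a family, then it relates a subfamily, with $m$~and~$n$ in arithmetic progressions, to a family of the same form, with $m$ again governing the upper loop. To see this, take a derivation for large $m$~and~$n$. In each of the two powers, pump between corresponding positions of two copies that are processed in the same state. Within a deleted subtree, pump a run of the look-ahead automaton instead.

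The same property holds for~$\summ$. On the spine, it can only replace a final segment by~$\suc^i(0)$, where $i$ is affine in $m, n \geq 1$. Thus every function composed of \lxt{} and~$\summ$ has this property. The function $a^m(b^n(\alpha)) \mapsto b^n(a^m(\alpha))$ does not have it. Yet this function is in~$\mathcal H$ and preserves regularity, because both it and its inverse are MSO definable. \qed
\end{proof}

The decomposition in Theorem~\ref{thm:main} uses~$\summ$ once, while the number of reversals depends on the function. We have determined neither the least possible number of reversals nor the complexity of the decision problem.

\end{document}
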